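\documentclass{llncs}
\usepackage{amsmath,amssymb}
\begin{document}
\title{The equivalence problem for algebraic Lie series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\newtheorem{exle}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newenvironment{prooof}{\noindent{\bf Proof}: }{$\Box$\medskip}
\newcommand{\KX}{K\langle X\rangle}
\newcommand{\KXX}{K\langle\!\langle X\rangle\!\rangle}
\newcommand{\Lie}{{\rm L}}
\newcommand{\Liehat}{\widehat{\rm L}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\ini}{{\rm in}}
\newcommand{\hgt}{{\rm ht}}
\newcommand{\val}{{\rm val}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\dd}{{\rm d}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\fa}{\mathfrak{a}}
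\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}

\maketitle

\begin{abstract}
We solve the {\em equivalence problem} for Lie series defined by finite
systems of bracket equations. Over any field, a nonzero linear combination of
the components of a quadratic system with $r$ unknowns has a nonzero term of
degree at most $2^{r-1}$, and no subexponential bound holds. Consequently, one
nilpotent quotient of exponential class determines whether a finitely presented
Lie algebra has a {\em free completion}. The proof bounds the
Poincar\'e--Birkhoff--Witt degree of a residual from above by a dimension count,
and from below by an extremal argument on trees.
\end{abstract}

\section{Introduction}
\subsection{Motivations}
\subsubsection{Formal languages}
A finite system of fixed-point equations defines a tuple of power series. How
many coefficients must be compared before two such series are known to be equal?
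For a commutative product, equality is decidable, and even lies in the counting
hierarchy (\cite{BCNSW23}). For an associative product the systems are the
weighted context-free grammars. Decidability is then an old open problem, which
contains the equivalence problem for unambiguous grammars (see
\cite{BCNSW23,Mak22}). The natural attack is to replace the letters by matrices.
It is obstructed by polynomial identities, since no bound is known on the size of
the matrices needed (\cite{Mak22}).

This work treats the third classical product, the {\em Lie bracket}. The same
difficulties are present: recursion is non-linear, derivation trees of different
shapes cancel each other (here through the Jacobi identity), and matrices of any
fixed size satisfy Lie identities. As far as we know, neither a bound nor a
decision procedure has been published for this case.

\subsubsection{Nilpotent quotients}
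A group can have all the nilpotent quotients of a free group without being free
(\cite{Bau67}). The structure of such groups has recently been elucidated in
\cite{IIKM26,TI26}. The result closest to ours is \cite[Theorem F(i)]{IIKM26}: one
can decide whether all the Milnor invariants of a link vanish, that is, whether
its group has the nilpotent quotients of a free group. That proof works with
subgroups of finite index and produces a finite certificate of vanishing. The
corresponding Lie algebras are studied in \cite{IMZ20,IM26}. For Lie algebras we
obtain an {\em explicit} class at which the comparison with the free object can
stop.

\subsubsection{Massey products}
The degree-one classes of a commutative differential graded algebra have Massey
products of every length, even when the algebra has finite dimension. Our bound
tells how many of these infinitely many obstructions have to be examined.

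\subsection{Results}
A {\em Lie system} with $r$ unknowns has the form
$y_i=a_i+\sum_{j,k}c_{ijk}[y_j,y_k]$, where the $a_i$ are linear combinations of
letters. The ground field is arbitrary.\smallskip

\noindent{\bf Theorem} \ref{main}:\\
{\em A nonzero linear combination of the components of the solution of a Lie
system with $r$ unknowns has order at most $2^{r-1}$.}\smallskip

\noindent{\bf Theorem} \ref{decidable}:\\
{\em The equivalence problem for Lie systems over a computable field is
decidable. Over $\mathbb{Q}$ it is decidable in randomized exponential
time.}\smallskip

\noindent{\bf Theorem} \ref{presentations}:\\
{\em If a Lie algebra with a quadratic presentation on $n$ generators is free up
to class $2^n$, then it is free up to every class.}\smallskip

\noindent
Theorem \ref{massey} is the analogous statement for Massey products. The
exponential growth of the bound is unavoidable: example \ref{fibonacci} reaches
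the Fibonacci numbers. We do not settle the associative problem, nor do we obtain
a bound for groups (see remark \ref{limits}).

\subsection{Main tools}
Tools 1--3 below are borrowed. Steps 4--5 are, to our knowledge, new.
\begin{enumerate}
\item The {\em residuals} of a series by a last letter, which are the free
derivatives of \cite{Fox53}. They turn a Lie system into a linear system.
\item The comparison of {\em dimensions} in the enveloping algebra of a
finite-dimensional Lie algebra. It classically serves to prove that common
multiples exist there (\cite{Tam53}).
\item The pairing of Lie polynomials with {\em trees} (\cite{MR96,SW11}), which
rests on their orthogonality to shuffles (\cite{Ree58}).
\item An upper bound (proposition \ref{upper}): the initial form of a series
defined by a linear system of size $r$ with Lie coefficients is a sum of products
of at most $r-1$ Lie polynomials. The degrees of the coefficients play no role.
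\item A lower bound (proposition \ref{lower}): some residual of a nonzero Lie
polynomial of degree $d$ requires products of at least $\log_2 d$ Lie polynomials.
\end{enumerate}

\tableofcontents

\section{Preliminaries}
\subsection{Series}
Let $K$ be a field and $X$ a finite alphabet. We write $\KX$ and $\KXX$ for the
algebras of non-commutative polynomials and series. The coefficient of a word $w$
in a series $S$ is $\langle S,w\rangle$; this notation is extended linearly to
polynomials in place of $w$. A series is {\em proper} iff its constant term is $0$.

The {\em order} $\ord(S)$ of $S\neq0$ is the least degree of a nonzero homogeneous
component of $S$. This component is the {\em initial form} $\ini(S)$. We set
$\ord(0)=\infty$. The same definitions apply in the completion $\widehat U$ of any
$\mathbb{N}$-graded algebra $U$, i.e. in the product of its homogeneous
components. If $U$ has no zero divisors, then neither has $\widehat U$, and
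$\ini(ST)=\ini(S)\ini(T)$.

\begin{fact}\label{echelon}
Every finite-dimensional subspace $Z\subseteq\widehat U$ has a basis whose initial
forms are linearly independent.
\end{fact}
Indeed, any basis adapted to the filtration of $Z$ by the order has this property.

For $x\in X$, the {\em residual} $S/x$ is defined by
$\langle S/x,w\rangle=\langle S,wx\rangle$. If $S,T$ are proper and
$[S,T]=ST-TS$, then
\begin{equation}\label{leibniz}
[S,T]/x=S\,(T/x)-T\,(S/x).
\end{equation}
For a square matrix $M$ with proper entries we set
$M^*=\sum_{j\geq0}M^j=(I-M)^{-1}$.

\subsection{Lie algebras and heights}
We refer to \cite[Chapter V]{Jac62} for this paragraph. Let $\fg$ be a Lie algebra
over $K$ and $U(\fg)$ its enveloping algebra. We denote by $U_m(\fg)$ the span of
the products of at most $m$ elements of $\fg$, the empty product included.

\begin{defi}
The {\em height} $\hgt(u)$ of $u\in U(\fg)$ is the least $m\geq0$ such that
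$u\in U_m(\fg)$.
\end{defi}
By the Poincar\'e--Birkhoff--Witt theorem, the graded algebra associated with this
filtration is the symmetric algebra of $\fg$. We use two consequences.

\begin{fact}\label{pbw}\mbox{}
\begin{enumerate}
\item If $u,v\in U(\fg)$ are nonzero, then $uv\neq0$ and
$\hgt(uv)=\hgt(u)+\hgt(v)$.
\item If $\fg$ has finite dimension $g$, then $\dim U_N(\fg)=\binom{N+g}{g}$.
\end{enumerate}
\end{fact}
When $\fg$ is graded, $U(\fg)$ is graded too, and each $U_m(\fg)$ contains the
homogeneous components of its elements.

The Lie subalgebra $\Lie(X)$ of $\KX$ generated by $X$ is the free Lie algebra on
$X$, and $U(\Lie(X))=\KX$. Heights in $\KX$ always refer to $\Lie(X)$. Height must
not be confused with degree: a nonzero element of $\Lie(X)$ has height $1$,
whatever its degree. A {\em Lie series} is a series whose homogeneous components
all belong to $\Lie(X)$. The Lie series are proper and form a Lie algebra
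$\Liehat(X)$.

\subsection{Shuffles}
The shuffle $u\sh v$ of two words is the sum of their interleavings, counted with
multiplicity. It extends to a commutative and associative product on $\KX$, with
unit $1$. The following fact is classical (\cite{Ree58}).

\begin{fact}\label{orthogonal}
Let $q\in\KX$ and let $v_1,\ldots,v_n$ be proper polynomials. If $n>\hgt(q)$, then
$\langle q,v_1\sh\cdots\sh v_n\rangle=0$.
\end{fact}
\begin{prooof}
Let $\Delta:\KX\rightarrow\KX^{\otimes n}$ be the algebra morphism which sends a
letter $x$ to $\sum_{i=1}^n1\otimes\cdots\otimes x\otimes\cdots\otimes1$, with $x$
in position $i$. Then
$$\langle q,v_1\sh\cdots\sh v_n\rangle
=\langle\Delta(q),v_1\otimes\cdots\otimes v_n\rangle.$$
The formula giving $\Delta(x)$ is preserved by brackets and linear combinations,
so it holds for every element of $\Lie(X)$. Hence $\Delta$ maps a product of fewer
than $n$ such elements to a sum of tensors, each of which has $1$ in some position
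$i$. It remains to observe that $\langle1,v_i\rangle=0$.
\end{prooof}

\subsection{Lie systems}
\begin{defi}
A {\em Lie system} with $r$ unknowns over $X$ is a system of equations
\begin{equation}\label{system}
y_i=a_i+\sum_{j,k=1}^r c_{ijk}\,[y_j,y_k]\qquad(1\leq i\leq r),
\end{equation}
where $c_{ijk}\in K$ and each $a_i$ is a linear combination of letters.
\end{defi}
For proper series, (\ref{system}) expresses the components of each degree in terms
of those of smaller degrees. So there is exactly one proper solution
$(S_1,\ldots,S_r)$, which we call {\em the solution}. By induction on the degree,
each $S_i$ is a Lie series. The series obtained in this way are the {\em algebraic
Lie series}.

\begin{rem}
The quadratic form of (\ref{system}) is no restriction. Consider equations
$y_i=P_i$, where the $P_i$ are arbitrary Lie expressions in the letters and the
unknowns, and no unknown occurs outside a bracket. Introduce a new unknown for each
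letter and for each occurrence of a bracket. This gives a system (\ref{system})
with a linear number of unknowns, whose solution contains the original one.
\end{rem}

\section{Series and matrices}
\subsection{Residuals}
\begin{lem}\label{linear}
Let $(S_1,\ldots,S_r)$ be the solution of a Lie system, and let
$f=\sum_i\lambda_iS_i$ with $\lambda\in K^{1\times r}$. There are an $r\times r$
matrix $M$ of Lie series and columns $\gamma_x\in K^{r\times1}$ such that, for every
$x\in X$,
$$f/x=\lambda M^*\gamma_x.$$
\end{lem}
\begin{prooof}
Put $M_{ik}=\sum_j(c_{ijk}-c_{ikj})S_j$ and $(\gamma_x)_i=\langle a_i,x\rangle$.
By (\ref{leibniz}) and (\ref{system}), the column $v=(S_i/x)_{1\leq i\leq r}$
satisfies
$$v_i=\langle a_i,x\rangle+\sum_{j,k}c_{ijk}\,(S_jv_k-S_kv_j),$$
that is, $v=\gamma_x+Mv$. Hence $v=M^*\gamma_x$.
\end{prooof}

\subsection{Height of an initial form}
In the next statement the entries of $M$ are {\em arbitrary} Lie series. Thus it
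does not matter that the matrix of lemma \ref{linear} depends on the very series
under study.

\begin{prop}\label{upper}
Let $M$ be an $r\times r$ matrix of Lie series, $\lambda\in K^{1\times r}$ and
$\gamma\in K^{r\times1}$. If $R=\lambda M^*\gamma$ is nonzero, then
$\hgt(\ini(R))\leq r-1$.
\end{prop}
\begin{prooof}
Let $d=\ord(R)$, $p=\ini(R)$ and $m=\hgt(p)$. If $d=0$ then $m=0$, so we assume
$d\geq1$.\smallskip

\noindent{\bf 1. Reduction to finite dimension.}
Let $\fg$ be the quotient of $\Lie(X)$ by the sum of its components of degree $>d$.
It is a graded Lie algebra of finite dimension $g\geq1$. The algebra $U=U(\fg)$ is
the quotient of $\KX$ by the two-sided ideal generated by these components. The
projection $\KX\rightarrow U$ respects the degree and is bijective in every degree
$\leq d$. It extends to an algebra morphism $\KXX\rightarrow\widehat U$, which maps
every Lie series into $\fg$.

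From now on $M,R,p$ denote the images under this morphism, and $U_N=U_N(\fg)$. The
entries of $M$ belong to $U_1$, the matrix $M^*$ is the inverse of $I-M$ over
$\widehat U$, and $R$ is nonzero with initial form $p$. The height of $p$ is still
$m$: for every $N$, the component of degree $d$ of $U_N$ is the image of that of
$U_N(\Lie(X))$, and the projection is injective in degree $d$.

Let $H(N)=\dim U_N$. By fact \ref{pbw}, $H$ is a polynomial in $N$ of degree $g$.
Fix an integer $N>m$.\smallskip

\noindent{\bf 2. A space of small dimension.}
Consider the $K$-linear map
$$\pi:U_N^{1\times r}\rightarrow\widehat U,\qquad\pi(u)=uM^*\gamma,$$
and let $W$ be its image. For $w\in U_{N-1}^{1\times r}$, the row $w(I-M)$ belongs
to $U_N^{1\times r}$, and
\begin{equation}\label{rows}
\pi\bigl(w(I-M)\bigr)=w\gamma.
\end{equation}
Since $R\neq0$, we have $\gamma\neq0$. So $w\mapsto w\gamma$ maps
$U_{N-1}^{1\times r}$ onto $U_{N-1}$, with a kernel of dimension $(r-1)H(N-1)$. The
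map $w\mapsto w(I-M)$ is injective, because $I-M$ is invertible over $\widehat U$.
By (\ref{rows}) it embeds that kernel into $\ker\pi$. Therefore
\begin{equation}\label{dimW}
\dim W\leq rH(N)-(r-1)H(N-1).
\end{equation}

\noindent{\bf 3. Two large subspaces.}
By (\ref{rows}), $W$ contains $U_{N-1}$. As $\pi(a\lambda)=aR$ for $a\in U_N$, it
also contains $U_NR$. This space has dimension $H(N)$, since $\widehat U$ has no
zero divisors. Let
$$Z=U_{N-1}\cap U_NR.$$
Then $\dim Z\geq H(N-1)+H(N)-\dim W$, and (\ref{dimW}) gives
\begin{equation}\label{Zlarge}
\dim Z\geq H(N-1)-(r-1)\bigl(H(N)-H(N-1)\bigr).
\end{equation}

\noindent{\bf 4. Initial forms.}
Let $z=aR$ be a nonzero element of $Z$, with $a\in U_N$. Its initial form is
$\ini(a)\,p$. This form belongs to $U_{N-1}$, being a homogeneous component of an
element of $U_{N-1}$. By fact \ref{pbw}, $\hgt(\ini(a))\leq N-1-m$. So all the
initial forms of elements of $Z$ lie in $U_{N-1-m}\,p$, and fact \ref{echelon} gives
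\begin{equation}\label{Zsmall}
\dim Z\leq H(N-1-m).
\end{equation}
From (\ref{Zlarge}) and (\ref{Zsmall}) we obtain, for every $N>m$,
$$\frac{H(N-1)-H(N-1-m)}{H(N)-H(N-1)}\leq r-1.$$
As $H$ is a non-constant polynomial, the left-hand side tends to $m$ when
$N\rightarrow\infty$. Hence $m\leq r-1$.
\end{prooof}

\section{Tree analysis}
This section proves the following inequality.

\begin{prop}\label{lower}
Let $p\in\Lie(X)$ be nonzero and homogeneous of degree $d$. If $\hgt(p/x)\leq m$ for
every $x\in X$, then $d\leq2^m$.
\end{prop}
We fix $p,d,m$ as in this statement until the end of the section.

\subsection{Trees and polynomials}
By a {\em tree} we mean a finite, non-empty, connected, acyclic graph whose vertices
are labelled by letters. The {\em valence} $\val(b)$ of a vertex $b$ is its number of
neighbours. If $a$ is a neighbour of $b$, the {\em branch of $a$ away from $b$} is
the component containing $a$ after the edge $ab$ has been removed.

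To a tree $T$ and a vertex $b$ we associate a polynomial $P(T,b)$, by induction on
the size of $T$. Let $x$ be the label of $b$, let $a_1,\ldots,a_e$ be its neighbours,
and let $T_i$ be the branch of $a_i$ away from $b$. We set
\begin{equation}\label{treepoly}
P(T,b)=\bigl(P(T_1,a_1)\sh\cdots\sh P(T_e,a_e)\bigr)\,x,
\end{equation}
the empty shuffle being $1$. This polynomial is homogeneous, and its degree is the
number of vertices of $T$.

\begin{lem}\label{graft}
Let $T_1,\ldots,T_j$ be disjoint trees and let $a_i$ be a vertex of $T_i$. Let $T^i$
be the tree obtained from their union by joining $a_i$ to every $a_l$, $l\neq i$. Then
$$P(T_1,a_1)\sh\cdots\sh P(T_j,a_j)=\sum_{i=1}^jP(T^i,a_i).$$
\end{lem}
\begin{prooof}
Write $P(T_i,a_i)=v_ix_i$, where $x_i$ is the label of $a_i$. Sort the interleavings
according to the factor which supplies the last letter. Those where it is the $i$-th
factor add up to
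$$(v_1x_1\sh\cdots\sh v_{i-1}x_{i-1}\sh v_i\sh v_{i+1}x_{i+1}\sh\cdots\sh v_jx_j)\,x_i.$$
By (\ref{treepoly}) this is $P(T^i,a_i)$.
\end{prooof}

Let $ab$ be an edge of $T$. By lemma \ref{graft} with $j=2$, the sum $P(T,a)+P(T,b)$
is the shuffle of two proper polynomials. Since $\hgt(p)=1$, fact \ref{orthogonal} gives
$$\langle p,P(T,a)\rangle=-\langle p,P(T,b)\rangle.$$
As $T$ is connected, the two conditions in the next definition are equivalent.

\begin{defi}
A tree $T$ is a {\em witness} iff $\langle p,P(T,b)\rangle\neq0$ for some vertex $b$
or, equivalently, for every vertex $b$.
\end{defi}
Given distinct neighbours $a_1,\ldots,a_j$ of a vertex $b$, the {\em transfer to
$a_i$} consists in replacing the edge $ba_l$ by the edge $a_ia_l$, for every
$l\in\{1,\ldots,j\}$ other than $i$. The result is again a tree.

\begin{lem}\label{witness}\mbox{}
\begin{enumerate}
\item There exists a witness, and every witness has $d$ vertices.
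\item In a witness, every vertex has valence at most $m$.
\item Let $a_1,\ldots,a_j$ be distinct neighbours of a vertex $b$ in a witness. For
some $i$, the transfer to $a_i$ produces a witness.
\end{enumerate}
\end{lem}
\begin{prooof}
(1) Let $w$ be a word such that $\langle p,w\rangle\neq0$. Let $T$ be a path whose
labels spell $w$, and $b$ its last vertex. Then $P(T,b)=w$, so $T$ is a witness. The
second claim follows from homogeneity.

(2) Let $b$ have label $x$ and valence $e$. By (\ref{treepoly}),
$$0\neq\langle p,P(T,b)\rangle=\langle p/x,\;P(T_1,a_1)\sh\cdots\sh P(T_e,a_e)\rangle.$$
By fact \ref{orthogonal}, $e\leq\hgt(p/x)\leq m$.

(3) Let $T_{(i)}$ be the result of the transfer to $a_i$. In (\ref{treepoly}), apply
lemma \ref{graft} to the $j$ factors associated with $a_1,\ldots,a_j$. This gives
$P(T,b)=\sum_iP(T_{(i)},b)$. At least one term has a nonzero pairing with $p$.
\end{prooof}

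\subsection{Extremal witnesses}
Among the witnesses, choose a tree $T$ which maximizes $\sum_v\val(v)^2$.

\begin{lem}\label{neighbours}
Let $b$ be a vertex of $T$ of valence $e$, and let $a_1,\ldots,a_e$ be its neighbours,
listed by non-increasing valence. Then $\val(a_j)\leq e-j+1$ for $2\leq j\leq e$.
\end{lem}
\begin{prooof}
By lemma \ref{witness}(3) applied to $a_1,\ldots,a_j$, the transfer to some $a_i$ with
$i\leq j$ produces a witness. It adds $j-1$ to the valence of $a_i$, subtracts $j-1$
from that of $b$, and leaves the other valences unchanged. So the sum of the squares
changes by
$$2(j-1)\bigl(\val(a_i)-e+j-1\bigr).$$
By maximality this number is not positive. As $j\geq2$, we get
$\val(a_j)\leq\val(a_i)\leq e-j+1$.
\end{prooof}

\begin{lem}\label{branch}
Let $ab$ be an edge of $T$ such that $\val(a)\geq\val(b)$. Then the branch of $b$ away
from $a$ has at most $2^{\val(b)-1}$ vertices.
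\end{lem}
\begin{prooof}
We use induction on $e=\val(b)$. For $e=1$ the branch is reduced to $b$. Let $e\geq2$
and list the neighbours of $b$ as in lemma \ref{neighbours}. For $j\geq2$ we have
$\val(a_j)\leq e-j+1<e$. In particular $a=a_1$. By the induction hypothesis, the branch
of $a_j$ away from $b$ has at most $2^{e-j}$ vertices for $j\geq2$. The branch of $b$
therefore has at most $1+\sum_{j=2}^e2^{e-j}=2^{e-1}$ vertices.
\end{prooof}

\noindent{\bf Proof of proposition \ref{lower}}:
Let $b$ be a vertex of $T$ of maximal valence $e$. By lemma \ref{witness}(2), $e\leq m$.
List the neighbours of $b$ as in lemma \ref{neighbours}. Since $e$ is maximal, the
inequality $\val(a_j)\leq e-j+1$ holds for $j=1$ too, and lemma \ref{branch} applies to
the branch of every $a_j$ away from $b$. Hence
$$d\leq1+\sum_{j=1}^e2^{e-j}=2^e\leq2^m.\qquad\Box$$

\section{Equivalence}
\subsection{The bound}
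\begin{theo}\label{main}
Let $(S_1,\ldots,S_r)$ be the solution of a Lie system with $r$ unknowns. Every nonzero
linear combination $f$ of $S_1,\ldots,S_r$ satisfies $\ord(f)\leq2^{r-1}$.
\end{theo}
\begin{prooof}
Let $d=\ord(f)$ and $p=\ini(f)$, so that $p\in\Lie(X)$. Let $x\in X$. The series $f/x$
has no term of degree $<d-1$, and its component of degree $d-1$ is $p/x$. So either
$p/x=0$ or $p/x=\ini(f/x)$. In the second case, lemma \ref{linear} and proposition
\ref{upper} give $\hgt(p/x)\leq r-1$. In the first case this inequality is trivial. By
proposition \ref{lower}, $d\leq2^{r-1}$.
\end{prooof}

\begin{exle}\label{fibonacci}
Let $X=\{a,b\}$ and consider the system
$$y_1=a,\qquad y_2=b,\qquad y_i=[y_{i-1},y_{i-2}]\quad(3\leq i\leq r).$$
The component $S_i$ is homogeneous of degree $F_i$, where $F_1=F_2=1$ and
$F_i=F_{i-1}+F_{i-2}$. It is nonzero over every field. To see this, send $a,b$ to two
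standard basis vectors of the Lie algebra $K^3$ with the cross product. Any two
consecutive $S_i$ are then sent, up to sign, to two distinct standard basis vectors.
Thus the best bound in theorem \ref{main} lies between $F_r$ and $2^{r-1}$.
\end{exle}

\subsection{Decision procedure}
The {\em equivalence problem for Lie systems} is the following.
\begin{description}
\item[INSTANCE:] two Lie systems over the same alphabet, and one unknown of each.
\item[QUESTION:] are the two corresponding series equal?
\end{description}

\begin{theo}\label{decidable}
The equivalence problem for Lie systems over a computable field is decidable. Over
$\mathbb{Q}$ it is solved by a randomized algorithm with one-sided error in time
$2^{O(r)}s^{O(1)}$, where $r$ is the total number of unknowns and $s$ is the size of
the instance.
\end{theo}
\begin{prooof}
The union of the two systems is a Lie system with $r$ unknowns. Let $f$ be the
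difference of the two series, and let $D=2^{r-1}$. By theorem \ref{main}, $f=0$ iff its
components of degree $\leq D$ vanish. They can be computed from (\ref{system}), which
proves decidability.

Over $\mathbb{Q}$ we test these components by the usual matrix substitution. First
multiply all the $a_i$ and $c_{ijk}$ by a common denominator $q$. This multiplies the
components of degree $e$ by $q^{2e-1}$, so we may assume that the coefficients are
integers. Next replace each letter $x$ by the matrix, indexed by $0,\ldots,D$, which has
an indeterminate $t_{x,i}$ in position $(i-1,i)$ for $1\leq i\leq D$ and $0$ elsewhere.
The entry $(0,e)$ of the value of $f$ is
$$\sum_{x_1,\ldots,x_e\in X}\langle f,x_1\cdots x_e\rangle\;t_{x_1,1}\cdots t_{x_e,e}.$$
It is the zero polynomial iff the component of degree $e$ of $f$ vanishes. Choose the
$t_{x,i}$ independently and uniformly in $\{1,\ldots,2D\}$. By the Schwartz--Zippel
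lemma, a nonzero polynomial of degree $\leq D$ then takes a nonzero value with
probability at least $1/2$.

The equations (\ref{system}) determine the matrix values of the unknowns one
superdiagonal after the other, in $(sD)^{O(1)}$ arithmetic operations. An entry of the
$e$-th superdiagonal is a sum of $2^{O(se)}$ products of $O(e)$ coefficients and random
values. So all the integers involved have $(sD)^{O(1)}$ bits.
\end{prooof}

\subsection{Rational operations}
The bound extends to the associative series obtained from algebraic Lie series by sums,
products and stars of proper series. By the Kleene--Sch\"utzenberger construction, these
series have the form considered below.

\begin{cor}
Let $(S_1,\ldots,S_r)$ be the solution of a Lie system. Let $M$ be an $n\times n$ matrix
whose entries are linear combinations of the $S_i$, and let $\lambda\in K^{1\times n}$,
$\gamma\in K^{n\times1}$. If $R=\lambda M^*\gamma$ is nonzero, then
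$\ord(R)<2^{r+n-1}$.
\end{cor}
\begin{prooof}
Add a letter $z$ and $n$ unknowns $w_i$, with the equations
$w_i=\gamma_iz+\sum_j[M_{ij},w_j]$, where each $S_k$ is replaced by $y_k$. This is a Lie
system with $r+n$ unknowns. Let $f$ be the value of $\sum_i\lambda_iw_i$ on its solution.
Iterating the equations gives $f=\ad(R)(z)$, where $\ad$ is the continuous extension of
the adjoint action of $\Lie(X)$ to $\KXX$. In particular $\ord(f)\geq\ord(R)+1$. By
(\ref{leibniz}), $\ad(u)(z)/z=u$ for every word $u$ over $X$. So $f/z=R$, hence $f\neq0$,
and theorem \ref{main} applies.
\end{prooof}

\begin{rem}\label{limits}
For a general weighted grammar, or for equations in a group, differentiation still
produces a linear system. Its coefficients are no longer Lie series, so they need not map
$U_{N-1}$ into $U_N$. Step 2 of the proof of proposition \ref{upper} then fails, and our
argument gives no bound in these two cases.
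\end{rem}

\section{Elimination}
We now apply theorem \ref{main} to systems which are not in fixed-point form. Each time,
the equations with a linear term are used to eliminate unknowns, and the remaining
equations become identities between algebraic Lie series.

\subsection{Finitely presented Lie algebras}
A presentation $\fa=\Lie(z_1,\ldots,z_n)/({\cal R})$ is called {\em quadratic} iff every
relator is a linear combination of generators $z_i$ and brackets $[z_j,z_k]$. The relators
need not be homogeneous. Any presentation with $g$ generators, whose relators are written
with $s$ brackets in all, yields a quadratic presentation on $g+s$ generators: name each
bracket by a new generator.

Let $\Gamma_1\fa=\fa$ and $\Gamma_{c+1}\fa=[\fa,\Gamma_c\fa]$. We write
$\fn_c(X)=\Lie(X)/\Gamma_{c+1}\Lie(X)$.

\begin{defi}
Let $c\geq1$. A Lie algebra $\fa$ is {\em free up to class $c$} iff
$\fa/\Gamma_{c+1}\fa$ is isomorphic to $\fn_c(X)$ for some finite set $X$.
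\end{defi}

\begin{theo}\label{presentations}
Let $\fa$ have a quadratic presentation on $n$ generators. If $\fa$ is free up to class
$2^n$, then $\fa$ is free up to every class, and its completion
$\varprojlim\fa/\Gamma_c\fa$ is isomorphic to some $\Liehat(X)$. Over a computable field,
it is decidable whether a finitely presented Lie algebra is free up to every class.
\end{theo}
\begin{prooof}
After a linear change of generators, the linear parts of the relators span the same space
as $z_{k+1},\ldots,z_n$, for some $k$. By Gaussian elimination, the relations can then be
written
\begin{equation}\label{solved}
z_i=q_i(z)\quad(k<i\leq n),\qquad\rho_l(z)=0\quad(1\leq l\leq t),
\end{equation}
where the $q_i$ and $\rho_l$ are linear combinations of brackets of two generators. Let
$X=\{x_1,\ldots,x_k\}$ and let $S$ be the solution of the Lie system
$$y_i=x_i\quad(i\leq k),\qquad y_i=q_i(y)\quad(i>k).$$
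Put $f_l=\rho_l(S)$. One more unknown, with right-hand side $\rho_l(y)$, defines $f_l$. By
theorem \ref{main},
\begin{equation}\label{gap}
f_l=0\quad\mbox{or}\quad2\leq\ord(f_l)\leq2^n.
\end{equation}

Let $\fn$ be a Lie algebra such that $\Gamma_{c+1}\fn=0$, and let $\xi\in\fn^k$. The
equations $z_i=\xi_i$ for $i\leq k$ and $z_i=q_i(z)$ for $i>k$ have the solution $S(\xi)$
in $\fn^n$. They have no other solution, because two solutions which are congruent modulo
$\Gamma_j\fn$ are congruent modulo $\Gamma_{j+1}\fn$. So the morphisms $\fa\rightarrow\fn$
correspond bijectively to the tuples $\xi$ such that $f_l(\xi)=0$ for every $l$. This
universal property shows that $x_i\mapsto z_i$ induces an isomorphism
\begin{equation}\label{quotient}
\fn_c(X)/(f_1,\ldots,f_t)\;\cong\;\fa/\Gamma_{c+1}\fa,
\end{equation}
where the $f_l$ are truncated after degree $c$.

In particular $\fa/\Gamma_2\fa$ has dimension $k$. So if $\fa$ is free up to class $c$,
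then $\fa/\Gamma_{c+1}\fa$ has the same finite dimension as $\fn_c(X)$. By
(\ref{quotient}), $\fa$ is therefore free up to class $c$ iff $\ord(f_l)>c$ for every $l$.
For $c=2^n$, (\ref{gap}) forces every $f_l$ to be $0$. The isomorphisms (\ref{quotient})
are compatible as $c$ varies, and they identify the completion of $\fa$ with $\Liehat(X)$.

Finally, (\ref{solved}) can be computed from the presentation, and the conditions $f_l=0$
are decidable by theorem \ref{decidable}.
\end{prooof}

Here too an exponential class is necessary. Take the generators $z_1,\ldots,z_n$, with
$n\geq2$, and the relations $z_i=[z_{i-1},z_{i-2}]$ for $3\leq i\leq n$ and
$[z_n,z_{n-1}]=0$. By example \ref{fibonacci}, this algebra is free up to class $c$ iff
$c<F_{n+1}$.

\subsection{Massey products}
Let $(A,\dd)$ be a differential graded algebra over $K$ such that $A^1$ has finite
dimension $n$ and $a^2=0$ for every $a\in A^1$. The last condition holds in every
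graded-commutative algebra of characteristic $\neq2$. Fix a basis $(\zeta_x)_{x\in X}$ of
the space $Z^1$ of cocycles of degree $1$.

\begin{defi}
Let $c\in\mathbb{N}\cup\{\infty\}$. The Massey products of $A$ in degree one {\em vanish up
to length $c$} iff there are elements $\omega_w\in A^1$, indexed by the non-empty words of
length $\leq c$, such that $\omega_x=\zeta_x$ for $x\in X$ and
$$\dd\omega_w+\sum_{w=uv}\omega_u\omega_v=0,$$
where $u,v$ range over the non-empty words.
\end{defi}
This is simultaneous vanishing, in the language of the power series connections of
\cite{Che77}. With $\omega=\sum_w\omega_w\,w$, it says that $\dd\omega+\omega^2$ has no
term of length $\leq c$. The elimination used below is the standard one of Kuranishi
(\cite{Kur62}).

\begin{theo}\label{massey}
If the Massey products of $A$ in degree one vanish up to length $2^n$, then they vanish up
to length $\infty$.
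\end{theo}
\begin{prooof}
Choose a decomposition $A^1=Z^1\oplus B$ and a linear map $\eta:A^2\rightarrow B$ such that
$\eta(\dd b)=b$ for $b\in B$. Let $e_1,\ldots,e_n$ be a basis of $A^1$. For
$\omega=\sum_ie_iS_i\in A^1\otimes\KXX$ we have
$\omega^2=\sum_{i<j}e_ie_j\,[S_i,S_j]$. So the equation
\begin{equation}\label{kuranishi}
\omega=\sum_{x\in X}\zeta_x\,x-\eta(\omega^2)
\end{equation}
is a Lie system with $n$ unknowns. Let $\omega$ be its solution and let
$$\kappa=\dd\omega+\omega^2=(1-\dd\eta)(\omega^2).$$
Every coordinate of $\kappa$ is a linear combination of the $[S_i,S_j]$, hence is defined
by one additional unknown. By theorem \ref{main}, $\kappa=0$ or $\kappa$ has a term of
length $\leq2^n$.

Write $\equiv$ for equality up to length $2^n$. By hypothesis there is a proper $\omega'$,
with linear part $\sum_x\zeta_x\,x$, such that $\dd\omega'+\omega'^2\equiv0$. The component
of $\omega'$ along $Z^1$ is $\sum_x\zeta_x\varphi_x$, where $\ini(\varphi_x)=x$. Its
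component along $B$ is $\eta(\dd\omega')$. Therefore
$$\omega'\equiv\sum_{x\in X}\zeta_x\varphi_x-\eta(\omega'^2).$$
Let $\varphi$ be the substitution $x\mapsto\varphi_x$. By (\ref{kuranishi}),
$\varphi(\omega)$ satisfies the same relation. An induction on the length gives
$\varphi(\omega)\equiv\omega'$, hence $\varphi(\kappa)\equiv0$. Since $\varphi$ preserves
initial forms, $\kappa\equiv0$. It follows that $\kappa=0$, and $\omega$ is the required
family.
\end{prooof}

\end{document}
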